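# Who Lands on the Cutoff? Incentive Effects of Threshold Policies without Rank Invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** A threshold policy affects outcomes by assigning a treatment and by changing what people do to obtain it. To measure the second effect at the cutoff, one must know who ends up there. Existing results for randomized thresholds answer this question by restricting how ranks move across policies. We show that optimizing behavior answers it. If the cutoff is drawn uniformly and announced, and scores do not bunch, then the individuals who land on it are representative of the population, whatever their hidden actions, costs and score distributions. With exogenous score noise, the incentive effect averaged over cutoffs is therefore point identified. We characterize all testable implications of the model and show that no other weighted average is identified. At a single cutoff, no experiment that only assigns score-based rewards identifies even the sign of the effect in general. One binary choice per subject restores point identification and attains the usual regression discontinuity rate, which no design can improve. A second design allows score noise to affect outcomes and requires rank similarity only within types.

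## 1 Introduction

Scholarships, licenses and subsidies often go to those whose score reaches a cutoff. A regression discontinuity (RD) design measures the effect of receiving the award. It misses the effect of working for it.

Imai, Nishida and Okamoto (2026; henceforth INO) formalize this second channel. They split the effect of a threshold policy at its cutoff into the RD effect and an *incentive-response effect*. In their main application the latter has the opposite sign and more than twice the size.

The incentive-response effect is hard to identify even when thresholds are randomized. It compares the people who land on the cutoff with the same people in the absence of the policy, and the control group does not show who they are. INO match them by rank. But people who differ in their cost of effort respond differently and overtake one another, and noise reorders them further. Can the effect be identified when ranks move freely?

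This paper shows that it can. Suppose that each person trades the probability of passing against the cost of her actions. We prove that she then has a latent score $T$, which we call her *reach*, with two properties. It does not depend on the policy. And the people who land on an announced cutoff $c$ have the same distribution of types as the people with $T=c$. The RD populations of the different cutoffs thus add up to the whole population, although each is selected by a different behavioral response.

**Example 1 (Scholarships with randomized targets).** A program gives each student a target score drawn uniformly from the score range, and keeps a control group. Pool the students who just missed their own target, and subtract the control mean from their mean outcome. Under our assumptions this difference is their average incentive-response effect. No correction for selection is needed.

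The argument places no restriction on the dimension of effort or heterogeneity, the shape of costs, or the way effort changes the score distribution. It leads to three further results.

1. We characterize what randomized thresholds reveal. One family of inequalities exhausts the testable implications. Every weighted average of incentive effects has explicit sharp bounds, and these collapse only for the average in Example 1.
2. At a single cutoff, assigning score-based rewards is not enough, but adding one binary choice is. The resulting estimator has the RD rate, which is minimax over all designs.
3. If luck on the test also affects later outcomes, we give the exact bias of Example 1. We also give a design that remains valid under a condition covering both exogenous noise and rank invariance.

**Plan of the Article.** Section 2 works through an example. Section 3 states the model, the main theorem and the sharp bounds. Section 4 treats a single cutoff, and Section 5 concludes. Proofs are in Appendix A.

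**Related Literature.** The closest work is INO, whose target parameter we adopt. They obtain point identification under rank invariance, and bounds under mean-rank invariance and rank sufficiency. Liao (2025) handles an endogenous score through parallel trends and a translation-invariant distortion. Okamoto and Ozaki (2026) use a model of effort to examine when extrapolation across cutoffs is justified. Dong and Lewbel (2015) and Bertanha (2020) study counterfactual cutoffs with the score held fixed. Cattaneo et al. (2016) show that pooled RD estimands weight each cutoff by the score density there. We show that optimization makes this mixture equal to the population.

Lee (2008) shows that RD weights individuals by their ex ante density at the cutoff, and Lee and Lemieux (2010) point out that these weights are unobserved. Our starting point is that such a weight is also the individual's marginal loss from a higher cutoff. This is an envelope argument of the kind used in mechanism design (Rochet, 1987; Milgrom and Segal, 2002). The resulting representation is analogous to that of Vytlacil (2002) for instrumental variables. Deterministic notions of reach appear in strategic classification (Hardt et al., 2016; Bong, 2026). Our noise condition is a version of the one in Eckles et al. (2020). That one-sided sorting and a continuous density together imply balance is known from Gerard et al. (2020) and Ishihara and Sawada (2020). Here one-sidedness follows from optimization and links different cutoffs.

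The designs in Section 4 draw on the elicitation method of Becker et al. (1964) and the selective trials of Chassang et al. (2012). Elicited expectations have been used to learn about counterfactuals by Arcidiacono et al. (2020), among others.

## 2 Motivating Example

Students have ability $\alpha=\pm1/2$ with equal probability. They choose cramming effort $a\in[0,1/2]$ at cost $a^2/4$, and their score then has density $1+(\alpha+a)(2x-1)$ on $[0,1)$. An award worth one unit goes to scores of at least $c$. Later achievement is $Y=\alpha-a/32$, so cramming is harmful.

Control students do not cram. Students facing cutoff $c$ choose $a(c)=2c(1-c)$. At $c=1/2$ the incentive-response effect is therefore $-1/64$.

Rank matching gives the opposite sign. Students at this cutoff have mean ability zero and rank $3/8$. Control students of rank $3/8$ have mean ability $-1/16$. The matched comparison is $-1/64+1/16=3/64$.

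Now let the cutoff vary. The density with which a student lands on her own cutoff satisfies
$$\int_0^1\{1+(\alpha+a(c))(2c-1)\}\,dc=1$$
for both abilities. The pooled sample at the cutoffs thus has the same ability distribution as the control group. The comparison in Example 1 returns the true average effect, $-1/96$, while rank matching averages to $+1/160$.

The displayed identity may look like an accident of symmetry. It is a general consequence of optimization.

## 3 Randomized Thresholds with Optimizing Individuals

### 3.1 Setup

Scores lie in $[0,1)$. A regime is either a threshold $c\in[0,1]$ or the control condition, written $c=\infty$. Under regime $c$ the score is $X(c)$ and treatment is $D(c)=\mathbf 1\{X(c)\ge c\}$. Threshold $0$ treats everyone and threshold $1$ treats no one.

Let $Y(c,d)\in[-1,1]$ be the outcome under regime $c$ with treatment set to $d$. This is $Y(c,X(c),d)$ in INO's notation, so the regime may affect outcomes directly. Write $Y(c)=Y(c,D(c))$ and $Y^0=Y(\infty,0)$. The unobserved *type* $W$ contains everything the individual knows when she acts. We observe the assigned regime $C$ and $(X,Y)=(X(C),Y(C))$. All objects indexed by types and regimes are jointly measurable.

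**Assumption 3.1.** $C$ is independent of $W$ and the potential scores and outcomes, and is announced before individuals act.

We treat the law $P_c$ of $(X(c),Y(c))$ as known for every regime, and write $F_c$ for the distribution function of $X(c)$.

**Assumption 3.2.**

(i) For $c\in[0,1]$, $X(c)$ has a density $f_c\le B<\infty$. The map $(c,x)\mapsto f_c(x)$ is continuous and positive at each point $(c,c)$ with $0<c<1$. Also, $F_\infty$ is continuous.

(ii) For $0<c<1$ and $d\in\{0,1\}$, $\mathbb E[Y(c,d)\mid X(c)=x]$ is continuous at $x=c$.

**Assumption 3.3 (Optimization).** Each type $w$ has a set of actions, a value of treatment $v_w>0$, a cost function $k_w(a)$, and score distributions $P_w(\cdot\mid a)$ on $[0,1)$. Under threshold $c\in[0,1]$ she chooses
$$a_w(c)\in\arg\max_a\ \{v_wP_w([c,1)\mid a)-k_w(a)\},$$
and $X(c)$ has law $P_w(\cdot\mid a_w(c))$ given $W=w$.

**Assumption 3.4 (Exogenous noise).** For each $c\in[0,1]$, $Y^0$ and $X(c)$ are independent given $W$.

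Assumption 3.2(i) concerns observables and includes the density continuity tested by McCrary (2008). Part (ii) is the usual RD condition. Assumption 3.4 says that luck on the test does not predict the outcome the person would have had without the policy. We relax it in Section 4.3.

*Remark 1.* Actions may be vectors or dynamic plans that mix learning with gaming. Costs need not be convex, so a person may abruptly give up when the cutoff rises. Behavior in the control condition is unrestricted, so the existence of the program may crowd out motivation. Assumption 3.3 does require correct beliefs, a value of treatment that does not depend on the action, and a cost function that does not depend on the cutoff.

### 3.2 Target Parameters

For bounded $Z$, we read $\mathbb E[Z\mid X(c)=c]$ as the limit of $\mathbb E[Z\mid c-\delta\le X(c)<c+\delta]$ as $\delta\downarrow0$. Let $\mu_-(c)$ and $\mu_+(c)$ be the left and right limits of $\mathbb E[Y\mid X=x,C=c]$ at $x=c$. The treatment-assignment and incentive-response effects are
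$$\begin{aligned}
\tau(c)&=\mathbb E[Y(c,1)-Y(c,0)\mid X(c)=c]=\mu_+(c)-\mu_-(c),\\
\theta(c)&=\mathbb E[Y(c,0)-Y^0\mid X(c)=c]=\mu_-(c)-\mathbb E[Y^0\mid X(c)=c].
\end{aligned}$$
Thus $\theta(l)$ is INO's $\theta_{l,0}(l)$ with a no-policy baseline. Its last term is the one that the data do not show.

Define the identified functions
$$g(c)=f_c(c),\qquad G(x)=\int_0^xg(c)\,dc,$$
and the average effect $\bar\theta=\int_0^1\theta(c)g(c)\,dc$. Each value of $g$ comes from a different distribution. Without Assumption 3.3, $g$ need not even integrate to one.

### 3.3 Point Identification under Optimization

Normalize each type's payoff so that $v_w=1$ and $\min_ak_w(a)=0$. The minimum is attained by $a_w(0)$. Her smallest attainable loss under threshold $x$ is
$$G_w(x)=\min_a\{P_w([0,x)\mid a)+k_w(a)\}.$$
This function is nondecreasing, with $G_w(0)=0$ and $G_w(1)=1$. We use it as a distribution function. With $U$ uniform and independent of everything else, define the *reach*
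$$T=\inf\{x\in[0,1]:G_W(x)\ge U\}.$$
For a person with only one action, $T$ is distributed as her score.

Write $F_{w,c}(x)=\mathbb P[X(c)<x\mid W=w]$ and $\kappa_w(c)=k_w(a_w(c))$. Then $G_w(c)=F_{w,c}(c)+\kappa_w(c)$. The action $a_w(c)$ remains available under any other threshold $x$, so
$$G_w(x)-G_w(c)\le F_{w,c}(x)-F_{w,c}(c)\qquad\text{for all }x,c\in[0,1].\tag{3.1}$$

Just above the cutoff, (3.1) says that every type has at least as much score mass as reach mass. Just below, every type has at most as much. If the observed density does not jump, neither inequality has any slack to first order. This gives the main result.

**Theorem 1.** *Suppose Assumptions 3.1, 3.2(i) and 3.3 hold.*

*(a) $T$ has density $g$. The mean cost of effort, $\kappa(c)=\mathbb E[\kappa_W(c)]$, equals $G(c)-F_c(c)$.*

*(b) Let $J_\delta$ be $[-\delta,0)$, $[0,\delta)$ or $[-\delta,\delta)$. For every $c\in(0,1)$, as $\delta\downarrow0$,*
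$$\big\|\operatorname{Law}(W\mid X(c)-c\in J_\delta)-\operatorname{Law}(W\mid T-c\in J_\delta)\big\|_{TV}\to0 .$$

*(c) If $C$ is uniform on $(0,1)$, then*
$$\big\|\operatorname{Law}(W\mid X-C\in J_\delta)-\operatorname{Law}(W)\big\|_{TV}\to0 .$$

**Corollary 1.** *Under Assumptions 3.1–3.4, $\theta(c)$ exists and equals $\mu_-(c)-\mathbb E[Y^0\mid T=c]$ for almost every $c$. Hence $\bar\theta$ is point identified:*
$$\bar\theta=\int_0^1\mu_-(c)f_c(c)\,dc-\mathbb E[Y\mid C=\infty].\tag{3.2}$$

Formula (3.2) needs a control group and a threshold drawn from any positive density on $(0,1)$.

*Remark 2 (Rank matching).* Let $m(u)=\mathbb E[Y^0\mid F_\infty(X(\infty))=u]$. The estimand that INO derive under rank invariance is $\theta^{RI}(c)=\mu_-(c)-m(F_c(c))$. Since $F_c(c)=G(c)-\kappa(c)$ and $\mathbb E[Y^0]=\int m(G(c))g(c)\,dc$, under our assumptions
$$\int_0^1\theta^{RI}(c)g(c)\,dc-\bar\theta=\int_0^1\{m(G(c))-m(G(c)-\kappa(c))\}\,g(c)\,dc .$$
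If $m$ is strictly increasing, rank matching overstates the average effect unless $\kappa=0$ almost everywhere.

*Remark 3 (Other uses).* The proof of Corollary 1 applies to any bounded variable that is independent of each $X(c)$ given $W$. Baseline covariates known to the individual therefore provide placebo tests. If $Y(c,1)-Y(c,0)$ is such a variable and does not depend on $c$, then $\int\tau(c)g(c)\,dc$ is the population average treatment effect, despite the behavioral response.

The results apply to rules based on several scores through a fixed index, such as their minimum. They also apply conditionally on covariates when cutoffs vary observationally and are as good as random given those covariates.

*Remark 4 (Finitely many thresholds).* Suppose only $c_1<\dots<c_J$ are assigned, and fix $c_0\in[0,c_1)$. Let $N_j=\{c_{j-1}\le X(c_j)<c_j\}$ and $p=\sum_j\mathbb P[N_j]$. Summing (3.1) gives $\sum_j\mathbb P[N_j\mid W]\le1$. With $Q^0$ the quantile function of $Y^0$, Assumption 3.4 then yields
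$$\int_0^pQ^0(u)\,du\le\sum_j\mathbb E[Y^0\mathbf 1_{N_j}]\le\int_{1-p}^1Q^0(u)\,du .$$
These are trimming bounds in the style of Horowitz and Manski (1995), and they bound the incentive effect on those who narrowly fail. They remain valid under bunching. Under Assumption 3.2(i), bounded convergence gives $p\to\int g=1$ as the grid fills $[0,1]$, so the bounds collapse.

### 3.4 Testable Implications and Partial Identification

Averaging (3.1) over types gives a restriction on observables:
$$F_c(x)-F_c(c)\ge G(x)-G(c)\qquad\text{for all }x,c\in[0,1].\tag{3.3}$$
The next result shows that there is no other. It also describes what can be learned about $\bar\theta_\psi=\int\psi(c)\theta(c)g(c)\,dc$ for a bounded weight $\psi$. Let $Q^\psi$ be the quantile function of $\psi(T)$, and put $M_\psi=\int\psi(c)\mu_-(c)g(c)\,dc$. Both are identified.

**Theorem 2.** *Let $\{P_c\}$ be a family of laws on $[0,1)\times[-1,1]$ that satisfies Assumption 3.2(i) and has one-sided limits $\mu_\pm(c)$ for $0<c<1$.*

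*(a) It is generated by a population satisfying Assumptions 3.1–3.4 if and only if (3.3) holds.*

*(b) In that case, every coupling of the two marginals of $(T,Y^0)$ is consistent with the data. The sharp identified set for $\bar\theta_\psi$ is*
$$\left[M_\psi-\int_0^1Q^\psi(u)Q^0(u)\,du,\ \ M_\psi-\int_0^1Q^\psi(u)Q^0(1-u)\,du\right].$$
*If $\operatorname{Var}(Y^0)>0$, this set is a point if and only if $\psi$ is almost everywhere constant.*

*(c) Suppose in addition that the control condition is known to coincide with threshold $1$, so that $(X(\infty),Y^0)=(X(1),Y(1))$ and $P_\infty=P_1$. The possible laws of $(T,Y^0)$ are then exactly those obtained from triples with*
$$T\sim g,\qquad (X',Y^0)\sim P_\infty,\qquad X'\le T .$$
*If $F_1>G$ on $(0,1)$ and $\operatorname{Var}(Y^0\mid X(\infty))>0$ almost surely, then $\bar\theta_\psi$ is again point identified if and only if $\psi$ is almost everywhere constant.*

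The sharp bounds in (c) solve a transport problem under the directional constraint studied by Nutz and Wang (2022). In both (b) and (c), the density at the cutoff is the only weighting that yields point identification.

## 4 Identification at a Single Cutoff

### 4.1 Assignment Is Not Enough

Fix $l\in(0,1)$. One might hope to identify $\theta(l)$ by also varying the prize or by using fuzzy rules. Call an experiment *assignment-only* if it randomly gives each subject a schedule of treatment probabilities and bounded payments as functions of her score, and records her score, treatment and outcome.

**Proposition 1.** *There are two populations satisfying Assumptions 3.1–3.4 that generate the same data in every assignment-only experiment, with $\theta(l)>0$ in one and $\theta(l)<0$ in the other. In both, optimal actions are unique, score densities are smooth, and outcomes depend on the regime only through effort.*

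### 4.2 A Design with One Choice

By Theorem 1, it suffices to find out who has reach near $l$. Reach is defined by preferences, so a choice can reveal it. Given $c'<c$ and an independent uniform draw $S$, offer the subject two options:

- **Option I.** A fair coin selects threshold $c'$ or threshold $1$.
- **Option II.** A fair coin selects threshold $c$ or a lottery. The lottery gives threshold $0$ with probability $S$ and threshold $1$ otherwise.

After she chooses, she is independently assigned to her chosen option, to threshold $l$, or to the control condition, each with probability $1/3$. All draws are resolved before she acts.

**Assumption 4.1.** Subjects choose to maximize their expected payoff given their type. Apart from the regime and rewards that they end up facing, the offer and the choice do not affect scores or outcomes.

The expected losses from the two options are $\{G_W(c')+1\}/2$ and $\{G_W(c)+1-S\}/2$. Let $A$ indicate that Option I is chosen. Then $A=\mathbf 1\{S<G_W(c)-G_W(c')\}$ almost surely, and
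$$\mathbb P[A=1\mid W,Y^0]=G_W(c)-G_W(c')=\mathbb P[c'\le T<c\mid W,Y^0].\tag{4.1}$$
In the control group, the choice thus acts as an observed window on the latent score.

For estimation, fix $\beta>0$ and $L\ge2$. Let $\mathcal P$ be the class of populations satisfying Assumptions 3.1–3.4 and 4.1 with $B\le L$ and $g(l)\ge1/L$, for which
$$f_l(x),\qquad f_l(x)\,\mathbb E[Y(l,0)\mid X(l)=x],\qquad g(x),\qquad g(x)\,\mathbb E[Y^0\mid T=x]$$
have $\beta$-Hölder norm at most $L$ on a fixed neighborhood of $l$. Take a polynomial $K$ with $K(1)=0$, $\int_0^1K=1$, and $\int_0^1u^jK(u)\,du=0$ for integers $1\le j<\beta$.

With $n$ independent subjects, put $b=n^{-1/(2\beta+1)}$. Offer subject $i$ the pair $(c',c)=(l-b\rho_i,l)$, where $\rho_i$ is an independent uniform draw. Define
$$\begin{aligned}
Z_i^1&=\frac3b\,K\!\Big(\frac{l-X_i}{b}\Big)\,\mathbf 1\{l-b\le X_i<l\}\,\mathbf 1\{i\text{ is in the threshold-}l\text{ arm}\},\\
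Z_i^0&=-\frac3b\,K'(\rho_i)\,A_i\,\mathbf 1\{i\text{ is in the control arm}\},
\end{aligned}$$
and
$$\hat\theta=\frac{\sum_iZ_i^1Y_i}{\sum_iZ_i^1}-\frac{\sum_iZ_i^0Y_i}{\sum_iZ_i^0}.$$
Each ratio is truncated to $[-1,1]$, and is set to zero if its denominator vanishes.

**Theorem 3.** *Suppose Assumptions 3.1–3.4 and 4.1 hold.*

*(a) Whenever $\theta(l)$ exists, it is point identified by*
$$\theta(l)=\mu_-(l)-\lim_{\delta\downarrow0}\mathbb E[Y\mid C=\infty,\ A=1,\ (c',c)=(l-\delta,l+\delta)].$$

*(b) $\sup_{\mathcal P}\mathbb E[(\hat\theta-\theta(l))^2]=O(n^{-2\beta/(2\beta+1)})$. No estimator, in any experiment on $n$ randomly sampled subjects, has worst-case risk of smaller order.*

The incentive-response effect can therefore be estimated at the same rate as the RD effect. Apart from the trivial thresholds $0$ and $1$, the design uses only thresholds near $l$.

### 4.3 Relaxing Exogenous Noise

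Assumption 3.4 fails if a test reveals ability that the student herself did not know she had. We now allow for this. Define $F_{w,\infty}$ in the same way as $F_{w,c}$. Let $R^c=F_{W,c}(X(c))$ be the rank of a person's score within her own score distribution.

**Assumption 4.2 (Rank similarity within types).** For the regimes in the experiment, including the control, $F_{w,c}$ is continuous and strictly increasing on $[0,1]$, and $m_w(u)=\mathbb E[Y^0\mid W=w,R^c=u]$ does not depend on $c$.

This is a conditional-mean version of rank similarity (Chernozhukov and Hansen, 2005). Given the regularity of $F_{w,c}$, it holds in each of three cases:

- Noise is exogenous in all regimes. Then $m_w$ is constant.
- INO's rank invariance holds. Then each score is an increasing function of every other, so all the $R^c$ coincide.
- The score is an arbitrary function of type and effort that is strictly increasing in a scalar shock common to all regimes. The shock may affect outcomes, and types may overtake one another freely.

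Let $\theta^*$ denote the right side of (3.2).

**Proposition 2.** *Suppose Assumptions 3.1–3.3 and 4.2 hold and each $m_w$ is continuous. Suppose also that, for $c\in[0,1]$, each $F_{w,c}$ has a density $f_{w,c}\le B'$ that is continuous at $c$. Then*
$$\bar\theta-\theta^*=\mathbb E\int_0^1\{m_W(G_W(c))-m_W(G_W(c)-\kappa_W(c))\}\,dG_W(c).$$
*If every $m_w$ is nondecreasing, then $\bar\theta\ge\theta^*$. If every $m_w$ is $\Lambda$-Lipschitz, then $|\bar\theta-\theta^*|\le\Lambda B'\int_0^1\kappa(c)\,dc$.*

So (3.2) remains a lower bound when good luck on the test is good news about later outcomes.

Point identification can be recovered by a different choice, using only the regimes $l$ and $\infty$. Draw $x$ and $e$ independently and uniformly, and draw a cash stake $t$ from a sequence tending to zero. Ask the subject to choose between two bets:

- receive $t$ if $C=l$ and $X\ge x$;
- receive $t$ if $C=\infty$ and $X\ge e$.

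One fair coin then selects the regime, and a second decides whether the bet is cancelled. Both are revealed before she acts. For this design, Assumption 3.3 can be replaced by a condition that lets the regime affect preferences arbitrarily.

**Assumption 4.3.** In regime $c\in\{l,\infty\}$, type $w$ maximizes a continuous payoff $u_{w,c}(a)$ over a compact metric space, and the maximizer is unique. Her score has law $P_w(\cdot\mid a)$, and $a\mapsto P_w([x,1)\mid a)$ is continuous for every $x$. A bet adds $\gamma_wt$ times its probability of winning to her payoff, where $\gamma_w>0$.

**Theorem 4.** *Under Assumptions 3.1 and 4.1–4.3, this design identifies $\mathbb E[Y^0\mathbf 1\{X(l)<x\}]$ for every $x$. It therefore identifies the total effect $\mathbb E[Y(l)-Y^0\mid X(l)=x]$ for almost every $x$. If Assumption 3.2(ii) holds at $l$, it also identifies $\theta(l)$ whenever the latter exists.*

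For $x<l$ the total effect is INO's incentive-response effect $\theta_{l,0}(x)$. The price of this generality is that subjects must choose correctly when stakes are small.

## 5 Conclusion

When people optimize against a threshold, the populations at different cutoffs are slices of one policy-invariant latent score. With exogenous noise, randomized thresholds then identify the average incentive effect and the cost of effort. They identify no other weighted average of incentive effects. One choice per subject supplies the missing information at a given cutoff, at the RD rate.

These results replace a restriction on population ranks with restrictions on behavior and noise. All of the identification results require that individuals assess their own chances correctly. Inequality (3.3) and the placebo tests of Remark 3 can refute the behavioral model. We have not applied the designs to data, and identification under biased beliefs remains open.

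## Appendix A: Proofs

**Proof of Theorem 1.** *(a)* Let $\bar G(x)=\mathbb E[G_W(x)]$. Taking expectations in (3.1) gives
$$\bar G(x)-\bar G(c)\le F_c(x)-F_c(c)\qquad\text{for all }x,c.$$
For $x>c$ this yields $0\le\bar G(x)-\bar G(c)\le B(x-c)$, so $\bar G$ is Lipschitz. It also shows that $F_c-\bar G$ is minimized at $c$. Since $F_c'(c)=g(c)$, we get $\bar G'(c)=g(c)$ at every interior point where $\bar G$ is differentiable. Hence $\bar G=G$.

By the definition of $T$,
$$\{T<x\}\subseteq\{U\le G_W(x)\}\subseteq\{T\le x\}.$$
Thus $\mathbb P[T<x]\le G(x)\le\mathbb P[T\le x]$ for all $x$. As $G$ is continuous, it is the distribution function of $T$. The three events then differ by null sets, so for each $x$,
$$\mathbb P[T<x\mid W]=G_W(x)\quad\text{almost surely}.\tag{A.1}$$
Taking expectations in $G_W(c)=F_{W,c}(c)+\kappa_W(c)$ gives the formula for $\kappa$.

*(b)* Let $J_\delta$ be one of the two one-sided windows, and put
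$$\Gamma_{c,\delta}=\mathbb P[X(c)-c\in J_\delta\mid W]-\mathbb P[T-c\in J_\delta\mid W].$$
For small $\delta$, (3.1) and (A.1) show that $\Gamma_{c,\delta}\ge0$ almost surely for the right window, and $\Gamma_{c,\delta}\le0$ almost surely for the left window. Both $f_c$ and $g$ are continuous at $c$ with value $g(c)$. Therefore
$$\mathbb E|\Gamma_{c,\delta}|=|\mathbb E\Gamma_{c,\delta}|=o(\delta).\tag{A.2}$$
Adding the two windows gives $\mathbb E|\Gamma_{c,\delta}|=o(\delta)$ for the two-sided window as well.

The two conditional laws have densities with respect to $\operatorname{Law}(W)$ that are proportional to the two terms of $\Gamma_{c,\delta}$. The $L^1$ distance between these densities is at most $2\,\mathbb E|\Gamma_{c,\delta}|/\mathbb P[T-c\in J_\delta]$. This tends to zero because $g(c)>0$.

*(c)* By Assumption 3.1, the conditional law has density proportional to
$$q_\delta(W)=|J_\delta|^{-1}\int_0^1\mathbb P[X(c)-c\in J_\delta\mid W]\,dc .$$
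We have $\mathbb E|\Gamma_{c,\delta}|\le2B|J_\delta|$ for all $c$. By (A.2) and bounded convergence, $q_\delta(W)$ therefore differs by $o(1)$ in $L^1$ from
$$|J_\delta|^{-1}\int_0^1\mathbb P[T-c\in J_\delta\mid W]\,dc .$$
By Fubini's theorem this lies between $\mathbb P[\delta\le T\le1-\delta\mid W]$ and $1$. Hence $q_\delta(W)\to1$ in $L^1$. ∎

**Proof of Corollary 1.** Let $y(W)=\mathbb E[Y^0\mid W]$ and $I=[c-\delta,c+\delta)$. Assumption 3.4 gives $\mathbb E[Y^0\mid X(c)\in I]=\mathbb E[y(W)\mid X(c)\in I]$. Independence of $U$ gives $\mathbb E[Y^0\mid T\in I]=\mathbb E[y(W)\mid T\in I]$. By Theorem 1(b), for every $c\in(0,1)$,
$$\mathbb E[Y^0\mid X(c)\in I]-\mathbb E[Y^0\mid T\in I]\to0 .\tag{A.3}$$
By Lebesgue's differentiation theorem, the second term converges to $\mathbb E[Y^0\mid T=c]$ for almost every $c$. Integrating against the density $g$ of $T$ gives (3.2). ∎

**Proof of Theorem 2.** *(a) and (b).* Necessity of (3.3) was shown in the proof of Theorem 1(a).

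Conversely, assume (3.3). Taking $(c,x)=(0,1)$ and $(1,0)$ gives $G(1)=1$. Taking $x=0$ shows that $\kappa(c):=G(c)-F_c(c)$ lies in $[0,G(c)]$.

Take any triple $(T,X',Y')$ with $T\sim g$, $0<T<1$ and $(X',Y')\sim P_\infty$. Let $V$ be an independent uniform variable, and set $W=(T,X',Y',V)$. Let this type choose her score $a\in[0,1)$ directly, with value $1$ and cost $\mathbf 1\{a>T\}$. Then $G_W(x)=\mathbf 1\{x>T\}$, so her reach is $T$.

In the control condition set $(X(\infty),Y^0)=(X',Y')$. For $c\in[0,1]$ set
$$U_c=(G(T)-\kappa(c))\bmod1,\qquad X(c)=\min\{x\in[0,1]:F_c(x)\ge U_c\}.$$
Since $U_c$ is uniform on $[0,1)$, the score $X(c)$ lies in $[0,1)$ and has law $F_c$. We check that it is an optimal action.

- Suppose $G(T)\ge\kappa(c)$. By (3.3), $U_c=G(T)-G(c)+F_c(c)\le F_c(T)$. So $X(c)\le T$ and the action is free. This is optimal if $T<c$. If $T\ge c$, then $U_c\ge F_c(c)$. Assumption 3.2(i) gives $F_c(x)<F_c(c)$ for $0\le x<c$, so $X(c)\ge c$ and the loss is zero.
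- Suppose $G(T)<\kappa(c)$. Then $T<c$, so the minimal loss is one. Also $U_c=1+G(T)-G(c)+F_c(c)>F_c(c)$. She therefore passes, and her loss is one.

Generate $Y(c)$ by applying to $V$ the conditional quantile function of the outcome under $P_c$, given the score $X(c)$. For $0<c<1$, set the unobserved outcomes to $Y(c,1)=\mu_+(c)$ when $D(c)=0$ and $Y(c,0)=\mu_-(c)$ when $D(c)=1$. Set all other unobserved outcomes to zero, and draw $C$ independently. This population generates $\{P_c\}$ and satisfies Assumptions 3.1–3.3. Assumption 3.4 holds because $Y^0$ is a function of $W$. This proves (a), and shows that every coupling of $T$ and $Y^0$ can occur.

By Corollary 1, $\bar\theta_\psi=M_\psi-\mathbb E[\psi(T)Y^0]$. By the rearrangement inequality, the comonotone and countermonotone couplings of $\psi(T)$ and $Y^0$ give the stated endpoints. Their mixtures fill the interval. Two nondegenerate bounded variables have positive covariance when comonotone and negative covariance when countermonotone. So if $\operatorname{Var}(Y^0)>0$, the interval is a point exactly when $\psi(T)$ is degenerate. Since $g>0$ on $(0,1)$, this means that $\psi$ is almost everywhere constant.

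*(c)* For any triple with $X'\le T$, use the construction above but set $(X(1),Y(1))=(X',Y')$. This action is free, and hence optimal at threshold $1$.

Conversely, in any population (3.1) with $c=1$ gives $G_w\le F_{w,1}$. Thus $X'=\inf\{x:F_{W,1}(x)\ge U\}$ satisfies $X'\le T$. Given $W$, it has the law of $X(1)$ and is independent of $Y^0$. By Assumption 3.4, $(X',Y^0)\sim P_\infty$.

For the last claim we use a coupling that appears in Butucea et al. (2018). Put $H=F_1-G>0$ and $\lambda=g/H$ on $(0,1)$. Given $X'=x$, draw $T$ with survival function $\exp(-\int_x^t\lambda)$ for $x\le t<1$. Since $H'=f_1-\lambda H$ almost everywhere, for $0<\varepsilon<t<1$,
$$H(t)=H(\varepsilon)e^{-\int_\varepsilon^t\lambda}+\int_\varepsilon^tf_1(x)e^{-\int_x^t\lambda}\,dx .$$
Letting $\varepsilon\downarrow0$ gives $H(t)=\mathbb P[X'\le t<T]$. Hence $\mathbb P[T\le t]=F_1(t)-H(t)=G(t)$, as required. Moreover, given $X'=x$, the variable $T$ has a positive density on $(x,1)$.

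If $\psi$ is not almost everywhere constant, the same is true on $(x_0,1)$ for some $x_0>0$. Then $\psi(T)$ is conditionally nondegenerate on the event $\{X'<x_0\}$, which has positive probability. Given $X'$, couple $Y^0$ with $T$ either independently or so that $Y^0$ and $\psi(T)$ are comonotone. Both couplings are admissible. The second has strictly larger $\mathbb E[\psi(T)Y^0]$, because the conditional covariance is nonnegative everywhere and positive on $\{X'<x_0\}$. ∎

**Proof of Proposition 1.** After a smooth increasing relabeling of scores, we may take $l=3/4$. Effort $a\in[0,1]$ produces the score density $1+a(2x-1)$. Types are $(j,\sigma)$, where $j\in\{0,1\}$ is a fair coin. All types value rewards identically and value treatment at one. Costs and outcomes, with or without treatment, are
$$k_j(a)=\tfrac14a^2+\tfrac j4\,(a-\tfrac14)_+^2,\qquad Y=\sigma\,(1-4a)_+ .$$
In the control condition $a=0$, so $Y^0=\sigma$. Let $\sigma=2j-1$ in the first population and $\sigma=1-2j$ in the second.

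Under a schedule that gives expected reward $r(x)$ at score $x$, type $j$ maximizes the strictly concave function $az-k_j(a)$, where $z=\int_0^1r(x)(2x-1)\,dx$. Under threshold $c$ we have $z=c(1-c)$, so effort is continuous in $c$ and at most $1/2$. Assumptions 3.2–3.4 follow.

If $z\le1/8$, both types choose the same effort. The score is then independent of $\sigma$, which is a fair sign in both populations. If $z>1/8$, both types choose $a>1/4$, so $Y=0$, and the score distribution does not involve $\sigma$. In either case the two populations generate the same data.

At threshold $3/4$ we have $z=3/16$. Types $j=0$ and $j=1$ choose $3/8$ and $5/16$, and their densities at the cutoff are $38/32$ and $37/32$. Hence $\theta(l)=-\mathbb E[\sigma\mid X(l)=l]$ equals $1/75$ in the first population and $-1/75$ in the second. ∎

**Proof of Theorem 3.** *(a)* Equation (4.1) follows from (A.1) and the independence of $S$ and $U$. It shows that the conditional mean in the statement equals $\mathbb E[Y^0\mid l-\delta\le T<l+\delta]$. Now apply (A.3).

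*(b) Upper bound.* In $\mathcal P$, (A.3) gives $\theta(l)=\mu_-(l)-\mathbb E[Y^0\mid T=l]$. For $j\in\{0,1\}$ let $h_j(x)=g(x)\,\mathbb E[(Y^0)^j\mid T=x]$. By (4.1) and $K(1)=0$,
$$\begin{aligned}
\mathbb E[Z^0_i\,(Y_i)^j]&=\frac1b\,\mathbb E\Big[(Y^0)^j\int_0^1-K'(\rho)\,\mathbf 1\{l-b\rho\le T<l\}\,d\rho\Big]\\
&=\int_0^1K(u)\,h_j(l-bu)\,du=h_j(l)+O(b^\beta).
\end{aligned}$$
The last step uses Taylor's theorem and the moment conditions on $K$. Since $\mathbb P[A_i=1]\le Lb$, we also have $\mathbb E[(Z_i^0)^2]=O(1/b)$.

In the same way, $\mathbb E[Z_i^1(Y_i)^j]=g(l)\mu_-(l)^j+O(b^\beta)$ and $\mathbb E[(Z_i^1)^2]=O(1/b)$. Each of the four sample means therefore has mean squared error $O(b^{2\beta}+1/(nb))$, uniformly over $\mathcal P$.

Suppose $(\hat N,\hat M)$ estimates $(N,M)$, where $|N|\le M$ and $M\ge1/L$. Considering separately the cases $|\hat M-M|\ge M/2$ and $|\hat M-M|<M/2$ shows that the truncated ratio differs from $N/M$ by at most $4L(|\hat N-N|+|\hat M-M|)$. The upper bound follows.

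*Lower bound.* Let $W=(X^*,E)$ with $X^*$ uniform on $[0,1)$ and $E\in\{-1,1\}$. There is a single action, which yields score $X^*$. Outcomes equal $E$ under thresholds $c<1$ and zero otherwise. Let $\varphi$ be smooth and compactly supported with $\varphi(0)=1$. In population $j\in\{0,1\}$, set
$$\mathbb E[E\mid X^*=x]=j\,\eta\,b^\beta\varphi\big((x-l)/b\big).$$
For a small fixed $\eta>0$, both populations belong to $\mathcal P$. Their values of $\theta(l)$ differ by $\eta b^\beta$.

The data from any experiment are a function of $W_1,\dots,W_n$ and independent randomization, and this function is the same in both populations. The $\chi^2$ divergence between the two laws of $(W_1,\dots,W_n)$ is at most
$$\big(1+\eta^2b^{2\beta+1}\|\varphi\|_2^2\big)^n-1\le e^{\eta^2\|\varphi\|_2^2}-1 .$$
When this divergence is bounded, the larger error probability of any test is bounded away from zero (Tsybakov, 2009, Theorem 2.2). In one of the two populations, any estimator therefore errs by at least $\eta b^\beta/2$ with probability bounded away from zero. ∎

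**Proof of Proposition 2.** Apply the argument of Theorem 1(a) to a single type. By (3.1), $G_w$ is $B'$-Lipschitz and $G_w'(c)=f_{w,c}(c)$ for almost every $c$. Assumption 4.2 and dominated convergence give
$$g(c)\,\mathbb E[Y^0\mid X(c)=c]=\mathbb E\big[m_W(F_{W,c}(c))\,f_{W,c}(c)\big].$$
Integrating over $c$ and using $F_{w,c}(c)=G_w(c)-\kappa_w(c)$, we obtain
$$\int_0^1g(c)\,\mathbb E[Y^0\mid X(c)=c]\,dc=\mathbb E\int_0^1m_W(G_W(c)-\kappa_W(c))\,dG_W(c).$$
Since $R^c$ is uniform given $W$,
$$\mathbb E[Y^0]=\mathbb E\int_0^1m_W(u)\,du=\mathbb E\int_0^1m_W(G_W(c))\,dG_W(c).$$
Subtracting proves the identity. The two inequalities follow from $\kappa_w\ge0$ and $G_w'\le B'$. ∎

**Proof of Theorem 4.** Fix a type, a bet, and the regime in which that bet can pay. Write $u(a)$ for the payoff without the bet and $p(a)$ for the probability of winning. Let $a_t$ maximize $u(a)+\gamma_wt\,p(a)$, with value $V(t)$. Then
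$$\gamma_wt\,p(a_0)\le V(t)-V(0)\le\gamma_wt\,p(a_t).$$
Every limit point of $a_t$ as $t\downarrow0$ maximizes $u$, so $a_t\to a_0$ by compactness and uniqueness. Each bet is in force with probability $1/4$. The two bets are therefore worth
$$\tfrac14\gamma_wt\,\{1-F_{w,l}(x)+o(1)\}\qquad\text{and}\qquad\tfrac14\gamma_wt\,\{1-F_{w,\infty}(e)+o(1)\}.$$

Put $q_x=F_{W,\infty}^{-1}(F_{W,l}(x))$. As $t\downarrow0$, the indicator of choosing the second bet converges to $\mathbf 1\{e<q_x\}$, except on the null event $\{e=q_x\}$.

Control subjects whose bets are cancelled form a random sample, and they reveal $(X(\infty),Y^0)$ together with their choice. Since $(x,e)$ is drawn independently, the limit of their data identifies
$$\mathbb P[q_x>e,\ (X(\infty),Y^0)\in\cdot\,]$$
for almost every $(x,e)$. By right-continuity in $e$, the joint law of $(q_x,X(\infty),Y^0)$ is identified for almost every $x$. Assumption 4.2 gives
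$$\mathbb E[Y^0\mathbf 1\{X(l)<x\}]=\mathbb E\int_0^{F_{W,l}(x)}m_W(u)\,du=\mathbb E[Y^0\mathbf 1\{X(\infty)<q_x\}].$$
The right side is identified for almost every $x$. The left side is continuous in $x$, so it is identified everywhere. Its derivative with respect to $F_l$ is $\mathbb E[Y^0\mid X(l)=x]$. Subjects in regime $l$ whose bets are cancelled reveal $P_l$, which supplies the remaining terms of the total effect and of $\theta(l)$. ∎
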